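# Max-Weight Online Stochastic Matching: It Never Hurts to Arrive Late

Claude

*Autonomous unpublished manuscript*

In this paper, we revisit the theorem of Braverman, Derakhshan and Molina Lovett [EC'22] that a natural proposal algorithm for online stochastic bipartite matching collects a $(1-1/e)$ fraction of the online benchmark. Their proof controls the joint distribution of the matched offline vertices through an induction over all subsets. The simplest later proof that we know, by Braverman, Derakhshan, Pollner, Saberi and Wajc [SODA'25], changes the algorithm to force independence, and is limited to vertices that either arrive with fixed weights or fail.

We give a proof that does neither. Comparing a vertex's best option with its second best shows that its best proposal can only improve, in expectation, when it waits one more round. The theorem thus reduces to the first round, when nothing is matched yet. The proof applies to the original algorithm and to arbitrary finitely supported weight distributions. As a by-product, the same comparison gives a short proof of a $0.68$-approximation.

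## 1 Introduction

An online algorithm with stochastic input can be measured against the best solution in hindsight, or against the best online algorithm with unlimited computing time. For max-weight bipartite matching, the optimal ratio against the first benchmark is $1/2$ [FGL15]. Papadimitriou, Pollner, Saberi and Wajc [PPSW21] showed that polynomial time algorithms can do better against the second.

**The vertex arrival model.** One side of a known weighted bipartite graph is present from the start. The vertices of the other side take turns in a known order. Each shows up independently with a known probability, and must then be matched at once or lost. The ratio $0.51$ of [PPSW21] was raised to $0.526$ by Saberi and Wajc [SW21], and then to $1-1/e$ by Braverman, Derakhshan and Molina Lovett [BDM22]. Our purpose is a simpler proof of this last result, the main theorem of [BDM22].

> **Result 1.** (See Theorem 1.) The polynomial time algorithm of [BDM22], unchanged, is a $(1-1/e)$-approximation of the best online algorithm. This remains true when each online vertex draws its edge weights from a known joint distribution.

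The ratio has since been improved to $0.652$ [NSW25] and $0.678$ [BDPSW25], the best that we are aware of. Our argument also reaches this range with little extra work.

> **Result 2.** (See Theorem 2.) There is a polynomial time $0.68$-approximation of the best online algorithm.

### 1.1 Our Techniques

The algorithm of [BDM22] solves an LP and lets each free offline vertex propose to the current online vertex at random. The heaviest proposal wins. If the proposals were independent, with the probabilities that the LP prescribes, a standard one-line estimate would give $1-1/e$. Both earlier proofs end with that estimate, and so does ours. The difficulty is that earlier rounds make the proposals dependent.

**The analysis of [BDM22].** This proof bounds, for every set of offline vertices and by induction on time, the probability that the whole set is matched. It uses an inclusion–exclusion identity once in the induction and again to pass from matched vertices to proposals.

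**The analysis of [BDPSW25].** Section 3 of that paper gives a shorter proof in three steps. It adds a rule that randomly discards rejected proposers. It then computes by induction the probability that each vertex is still available. Finally, it shows by a coupling that the availabilities are mutually independent. The result concerns the modified algorithm. Discarding cannot give this independence for general weight distributions (see Section 3.4), and for those the authors return to bounds on subsets [BDPSW25, Appendix G].

**Our analysis.** We replace these steps with one comparison. Fix an online vertex and imagine that it could collect its proposals in an earlier round. Waiting one more round has a cost, since its favorite proposer may be taken. It also has a benefit, since proposal probabilities rise over time, so the favorite may be a new proposer. The first event is at most as likely as the second. Moreover, a round takes only one vertex, so *if the favorite is taken, the runner-up is still there*. The benefit therefore covers the cost.

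We never need the probability that any offline vertex, or any set of them, is free.

### 1.2 Further Related Work

The LP is from Torrico and Toriello [TT22] and [PPSW21]. The closing estimate is the simplest case of the correlation gap [ADSY10]. Exchanging shared randomness for independent randomness one step at a time is a classical device, and our use of it was suggested by the usual proof of the van den Berg–Kesten inequality [BK85]. That a round takes only one vertex is essential: when online vertices have larger capacities, the analogous algorithm has no constant ratio [BKPS24]. Apart from polynomial time linear programming, our proofs use no outside results.

**Paper organization.** Section 2 fixes notation. Sections 3.1 and 3.2 recall the algorithm, Section 3.3 contains its entire analysis, and Section 3.4 treats general distributions. Section 4 proves Result 2 and is not needed for Result 1.

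## 2 Preliminaries

The graph has online vertices $v_1,\dots,v_n$ and a set $B$ of offline vertices. The edge $(v_t,u)$ has weight $w_{t,u}\ge 0$, and we put $w_{t,u}=0$ for non-edges. In round $t$, vertex $v_t$ arrives with probability $p_t>0$, independently of everything else. If it arrives, it may be matched irrevocably to a free (unmatched) neighbor. Everything except the arrivals is known in advance.

We write $\mathrm{OPT}_{\mathrm{on}}$ for the largest expected weight that an online algorithm can collect. For the algorithm under discussion, $F_t\subseteq B$ is the set of free vertices at the start of round $t$.

## 3 Vertex Arrivals

### 3.1 The Algorithm

The variable $y_{t,u}$ stands for the probability of matching $v_t$ to $u$, given that $v_t$ arrives. It is fixed to zero on non-edges. Writing
$$a_{t,u}=1-\sum_{s<t}p_s\,y_{s,u},$$
the LP is
$$\max\ \sum_t p_t\sum_u w_{t,u}\,y_{t,u}\qquad\text{s.t.}\qquad \sum_u y_{t,u}\le 1\quad\forall t,\qquad 0\le y_{t,u}\le a_{t,u}\quad\forall t,u.$$
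This is the LP of [BDM22] under the substitution $x_{(v_t,u)}=p_t\,y_{t,u}$. Let $\mathrm{OPT}_{\mathrm{LP}}$ be its value.

**Observation 3.1** ([TT22, PPSW21])**.** $\mathrm{OPT}_{\mathrm{LP}}\ge \mathrm{OPT}_{\mathrm{on}}$.

*Proof.* Let $y$ be the conditional matching probabilities of the best online algorithm. The objective is then $\mathrm{OPT}_{\mathrm{on}}$, and $\sum_u y_{t,u}\le1$. Vertex $u$ is free at the start of round $t$ with probability $a_{t,u}$, independently of whether $v_t$ arrives. Hence $y_{t,u}\le a_{t,u}$. ∎

### 3.2 The Rounding Procedure

> **Algorithm 1** ([BDM22])**.** Compute an optimal LP solution $y$. In each round $t$:
>
> 1. Draw independent uniform numbers $\theta_{t,u}\in[0,1)$, one for each $u\in B$.
> 2. Each $u\in F_t$ with $\theta_{t,u}\,a_{t,u}<y_{t,u}$ proposes to $v_t$.
> 3. If $v_t$ arrives and has a proposal, match it to a proposer $u$ of largest weight $w_{t,u}$.

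A free vertex with $a_{t,u}>0$ thus proposes with probability $y_{t,u}/a_{t,u}$, as in [BDM22]. A match needs both an arrival and a proposal, which gives the following property.

**(★)** *Round $s$ matches at most one offline vertex. Whatever happened before, it matches a given free vertex $u$ with $a_{s,u}>0$ with probability at most*
$$p_s\,\frac{y_{s,u}}{a_{s,u}}=1-\frac{a_{s+1,u}}{a_{s,u}}.$$

### 3.3 The Analysis

Fix $t$, and abbreviate $w_{t,u},\,y_{t,u},\,\theta_{t,u}$ to $w_u,\,y_u,\,\theta_u$. For $s\le t$, let
$$P_s=\{u\in F_s:\ \theta_u\,a_{s,u}<y_u\},\qquad W_s=\max_{u\in P_s}w_u,$$
where an empty maximum is $0$. The set $P_t$ consists of the actual proposers to $v_t$. Think of $P_s$ as the proposers it would have if it jumped the queue to round $s$.

**Lemma 3.2** (Waiting never hurts)**.** *For every $s<t$, we have $\mathbb E[W_{s+1}]\ge \mathbb E[W_s]$.*

*Proof.* Condition on $F_s$ and on the set
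$$K=\{u\in F_s:\ \theta_u\,a_{s+1,u}<y_u\}.$$
Both are independent of the randomness of round $s$. Since $K$ contains $P_s$ and $P_{s+1}$, we may assume $K\neq\emptyset$. Fix a heaviest vertex $u$ of $K$, and let $w'\le w_u$ be the maximum weight in $K\setminus\{u\}$. We have $0<y_u\le a_{t,u}\le a_{s+1,u}\le a_{s,u}$. Put $\lambda=a_{s+1,u}/a_{s,u}$.

- By (★), $u$ survives round $s$ with probability at least $\lambda$, and then $W_{s+1}=w_u$. Otherwise all the rest of $K$ survives, and $W_{s+1}=w'$.
- Under the conditioning, $\theta_u$ is uniform on $[0,\,y_u/a_{s+1,u})$. So $u\in P_s$ with probability exactly $\lambda$, and then $W_s=w_u$. Otherwise $W_s\le w'$.

The conditional expectation of $W_{s+1}$ is therefore at least $\lambda w_u+(1-\lambda)w'$, and that of $W_s$ is at most this number. ∎

**Theorem 1.** *The expected weight of the matching found by Algorithm 1 is at least $(1-1/e)\,\mathrm{OPT}_{\mathrm{LP}}\ge(1-1/e)\,\mathrm{OPT}_{\mathrm{on}}$.*

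*Proof.* Since $F_1=B$ and $a_{1,u}=1$, the set $P_1$ contains each $u$ independently with probability $y_u$. For $z\ge0$, let $m(z)=\sum_{u:\,w_u>z}y_u\le 1$. By the concavity of $1-e^{-m}$ on $[0,1]$,
$$\Pr[W_1>z]=1-\prod_{u:\,w_u>z}(1-y_u)\ \ge\ 1-e^{-m(z)}\ \ge\ (1-1/e)\,m(z).$$
Integrating over $z$ and applying Lemma 3.2 gives
$$\mathbb E[W_t]\ \ge\ \mathbb E[W_1]\ \ge\ (1-1/e)\sum_u w_u\,y_u .$$
The arrival of $v_t$ is independent of $W_t$, so round $t$ earns $p_t\,\mathbb E[W_t]$ in expectation. Sum over $t$ and apply Observation 3.1. ∎

### 3.4 Generalization of the Algorithm and Analysis

**General model.** Each $v_t$ now independently draws a type $i$ from a finite list, with probability $p_{t,i}>0$. The type determines its weights $w_{t,i,u}\ge 0$.

**Algorithm.** As in [BDM22], there is a variable $y_{t,i,u}$ for each type. With $a_{t,u}=1-\sum_{s<t}\sum_i p_{s,i}\,y_{s,i,u}$, the LP is
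$$\max\ \sum_{t,i} p_{t,i}\sum_u w_{t,i,u}\,y_{t,i,u}\qquad\text{s.t.}\qquad \sum_u y_{t,i,u}\le 1,\qquad 0\le y_{t,i,u}\le a_{t,u}.$$
The proof of Observation 3.1 holds with "has type $i$" in place of "arrives". In each round, Algorithm 1 uses the weights and variables of the realized type.

**Analysis.** Round $s$ matches a free vertex $u$ with probability at most
$$\sum_i p_{s,i}\,\frac{y_{s,i,u}}{a_{s,u}}=1-\frac{a_{s+1,u}}{a_{s,u}},$$
so (★) holds. Conditioning on $v_t$ having type $i$ does not affect earlier rounds. Section 3.3 thus applies with $w_u=w_{t,i,u}$ and $y_u=y_{t,i,u}$, and shows that $v_t$ earns at least $(1-1/e)\sum_u w_{t,i,u}\,y_{t,i,u}$ in conditional expectation. Multiplying by $p_{t,i}$ and summing proves Theorem 1 in this model.

*Remark.* Here discarding cannot make the vertices independently available with probabilities $a_{t,u}$. Suppose that $v_1$ has two equally likely types, with $y_{1,1,u}=y_{1,2,u'}=1$ for two distinct vertices $u,u'$. One of them is always matched, whereas independence would leave both available with probability $1/4$.

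## 4 Beyond $1-1/e$

This section combines our comparison with three known ideas. Rescaling the LP solution is from [NSW25]. Matching above each weight threshold with the truncated-sum probability $f$ below is from [BDPSW25], where it is achieved by pivotal sampling. Bounding a truncated sum through its variance goes back to Scarf [Sca58], and is used in [BDPSW25] for vertex weights.

### 4.1 The Rounding Procedure

Let $\gamma=0.7$ and $r_{t,u}=y_{t,u}/a_{t,u}\in[0,1]$, with $r_{t,u}=0$ when $y_{t,u}=0$.

> **Algorithm 2.** Compute an optimal LP solution $y$. When $v_t$ arrives:
>
> 1. Give each $u\in F_t$ an interval of length $\gamma\, r_{t,u}$. Lay the intervals end to end from $0$, in decreasing order of $w_{t,u}$.
> 2. Draw a uniform point of $[0,1)$, and match $v_t$ to the vertex whose interval contains it, if there is one.

### 4.2 The Analysis

Fix $t$ and $z\ge0$, and again drop the index $t$ from $w$, $y$ and $r$. Let $S=\{u: w_u>z,\ y_u>0\}$. Given $F_t$ and the arrival of $v_t$, round $t$ earns more than $z$ with probability $f(F_t\cap S)$, where
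$$f(Q)=\min\Big\{1,\ \gamma\sum_{u\in Q}r_u\Big\}.$$
Let $X=\gamma\sum_{u\in S}r_u\,\xi_u$, where the $\xi_u$ are independent Bernoulli variables with means $q_u=a_{t,u}^{\gamma}$.

**Lemma 4.1.** $\mathbb E[f(F_t\cap S)]\ge\mathbb E[\min\{1,X\}]$.

*Proof.* Take fresh independent uniform numbers $\theta_u\in[0,1)$. For $s\le t$, put
$$Q_s=\{u\in F_s\cap S:\ \theta_u\,a_{s,u}^\gamma<q_u\}.$$
Then $Q_t=F_t\cap S$, and $f(Q_1)$ is distributed as $\min\{1,X\}$. It suffices to show $\mathbb E[f(Q_{s+1})]\ge\mathbb E[f(Q_s)]$ for $s<t$.

Condition on $F_s$ and on $K=\{u\in F_s\cap S:\ \theta_u\,a_{s+1,u}^\gamma<q_u\}$, which contains $Q_s$ and $Q_{s+1}$. For $u\in K$, let $\lambda_u=a_{s+1,u}/a_{s,u}$ and $\Delta_u=f(K)-f(K\setminus\{u\})\ge0$.

Round $s$ removes at most one vertex of $K$, and removes $u$ with probability at most $\gamma(1-\lambda_u)\le 1-\lambda_u^\gamma$. On the other hand, $u$ is missing from $Q_s$ with probability exactly $1-\lambda_u^\gamma$. By the concavity of $\min\{1,\cdot\}$, deleting $u$ from any subset of $K$ that contains it lowers $f$ by at least $\Delta_u$. Hence, conditionally,
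$$\mathbb E[f(Q_{s+1})]\ \ge\ f(K)-\sum_{u\in K}(1-\lambda_u^\gamma)\,\Delta_u\ \ge\ \mathbb E[f(Q_s)].\qquad∎$$

**Lemma 4.2.** $\mathbb E[\min\{1,X\}]\ge 0.68\sum_{u\in S}y_u$.

*Proof.* Let $\mu=\mathbb E[X]=0.7\sum_{u\in S}r_uq_u$, and let
$$\ell=0.68\sum_{u\in S}y_u=0.68\sum_{u\in S}r_u\,q_u^{10/7}\le0.68.$$
Take $c=0.9343$, so that $c^4>0.7619$ and $c^3<0.8156$. For $q\ge0$, the weighted AM–GM inequality gives
$$0.8704\,q^{3/7}\le0.8704\left(\tfrac37\,c^{-4}q+\tfrac47\,c^3\right)\le0.49\,q+0.406 .$$
Multiplying by $q$ and rearranging, we get $0.49\,q(1-q)\le1.28\,(0.7\,q-0.68\,q^{10/7})$. Since $r_u^2\le r_u$,
$$\operatorname{Var}X\le\sum_{u\in S}0.49\,r_u\,q_u(1-q_u)\le1.28\,(\mu-\ell).$$
In particular $\mu\ge\ell$. As $1.28\le4(1-\ell)$,
$$\mathbb E[(1-X)^2]\le(1-\mu)^2+4(1-\ell)(\mu-\ell)=(1+\mu-2\ell)^2 .$$
Thus $\mathbb E|1-X|\le1+\mu-2\ell$, and $\mathbb E[\min\{1,X\}]=\tfrac12\big(1+\mu-\mathbb E|1-X|\big)\ge\ell$. ∎

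**Theorem 2.** *The expected weight of the matching found by Algorithm 2 is at least $0.68\,\mathrm{OPT}_{\mathrm{on}}$.*

*Proof.* By the two lemmas, an arriving $v_t$ earns more than $z$ with probability at least $0.68\sum_{u:\,w_u>z}y_u$. Integrate over $z$, multiply by $p_t$, sum over $t$, and apply Observation 3.1. ∎

Conditioning on the type of $v_t$, as in Section 3.4, extends Theorem 2 to general distributions.

## References

- **[ADSY10]** S. Agrawal, Y. Ding, A. Saberi, Y. Ye. Correlation robust stochastic optimization. SODA 2010.
- **[BDM22]** M. Braverman, M. Derakhshan, A. Molina Lovett. Max-weight online stochastic matching: improved approximations against the online benchmark. EC 2022. arXiv:2206.01270.
- **[BDPSW25]** M. Braverman, M. Derakhshan, T. Pollner, A. Saberi, D. Wajc. New philosopher inequalities for online Bayesian matching, via pivotal sampling. SODA 2025. arXiv:2407.15285.
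- **[BK85]** J. van den Berg, H. Kesten. Inequalities with applications to percolation and reliability. *Journal of Applied Probability* 22, 1985.
- **[BKPS24]** A. Braun, T. Kesselheim, T. Pollner, A. Saberi. Approximating optimum online for capacitated resource allocation. arXiv:2406.07757, 2024.
- **[FGL15]** M. Feldman, N. Gravin, B. Lucier. Combinatorial auctions via posted prices. SODA 2015.
- **[NSW25]** J. Naor, A. Srinivasan, D. Wajc. Online dependent rounding schemes for bipartite matchings, with applications. SODA 2025. arXiv:2301.08680.
- **[PPSW21]** C. Papadimitriou, T. Pollner, A. Saberi, D. Wajc. Online stochastic max-weight bipartite matching: beyond prophet inequalities. EC 2021. arXiv:2102.10261.
- **[Sca58]** H. Scarf. A min-max solution of an inventory problem. In *Studies in the Mathematical Theory of Inventory and Production*, Stanford University Press, 1958.
- **[SW21]** A. Saberi, D. Wajc. The greedy algorithm is not optimal for on-line edge coloring. ICALP 2021.
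- **[TT22]** A. Torrico, A. Toriello. Dynamic relaxations for online bipartite matching. *INFORMS Journal on Computing* 34, 2022.
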